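\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Lt}{\widetilde\Lambda_w}

\begin{document}

\title{On Mills' theorem for almost every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for almost every real $c>1$ there is a real number $A$ such that
$\floor{A^{c^n}}$ is prime for every positive integer $n$, and that these numbers $A$
form a set of Hausdorff dimension one. No exponent greater than $15/13$ is exceptional.
For every $c>1$ the same holds for $\floor{BA^{c^n}}$ with almost every $B>0$.
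When $c$ is close to $1$, each prime has to lie in an interval too short for all known
theorems on primes in almost all intervals. We get around this by treating several
consecutive terms together and using the Gowers uniformity of the primes in much longer intervals.
\end{abstract}

\bigskip

A prime-representing function is a function on the positive integers all of whose values are prime.
In 1947 Mills~\cite{Mills} showed that, for a suitable real number $A$,
\[
n\longmapsto \floor{A^{3^n}}
\]
is such a function. It is expected that the exponent $3$ can be replaced by any real number $c>1$.
For $c>1$ and $B>0$ consider the set
\[
\cM(c,B)=\big\{A>1:\ \floor{BA^{c^n}}\text{ is prime for every } n\geq 1\big\}.
\]
Mills' theorem holds for the exponent $c$ when $\cM(c,1)$ is not empty.

If one term of the sequence $\floor{A^{c^n}}$ is the prime $p$, the next lies between
$p^c-1$ and $(p+1)^c$. This is an interval of length about $X^{1-1/c}$ around $X=p^c$.
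So, as $c$ approaches $1$, the problem calls for primes in intervals of length $X^\epsilon$
with $\epsilon$ arbitrarily small. It is not known that almost all such intervals contain a prime.
Nevertheless, the problem can be solved outside a null set of exponents.

\begin{Theorem}\label{thm}
The following statements hold, where ``almost every'' refers to Lebesgue measure.
\begin{enumerate}
\item For almost every $c>1$, the set $\cM(c,1)$ has Hausdorff dimension $1$.
\item For every $c>1$ and almost every $B>0$, the set $\cM(c,B)$ has Hausdorff dimension $1$.
\item For every $c>15/13$ and every $B>0$, the set $\cM(c,B)$ has Hausdorff dimension $1$.
\end{enumerate}
\end{Theorem}

{\bf On the problem of lowering the exponent.}
Mills' argument converts any bound on the gaps between consecutive primes into a range of exponents.
In this way Niven~\cite{Niven} obtained every real $c>8/3$, and the bound of Baker, Harman and
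Pintz~\cite{BHP} gives $c\geq 2.106$, see~\cite{CaldwellCheng}.
The conjectured size of the gaps would give every $c>1$; see~\cite[Section~5]{ChamberlandStraub}
for a recent discussion.
Matom\"aki~\cite{Matomaki} reached $c\geq 2$ by using that large gaps are rare, and
Saito~\cite{Saito} proved that in this range $\cM(c,1)$ has Hausdorff dimension~$1$.
With stronger bounds on the number of large gaps, J\"arviniemi~\cite{Jarviniemi} obtained
$c\geq 20/11=1.818\ldots$, the widest range that we know of in the literature.
Item~3 of Theorem~\ref{thm} lowers this threshold to $15/13=1.153\ldots$, and
items~1 and~2 have no threshold.
We do not prove that the null set in item~1 is empty, and our argument does not
identify any particular admissible exponent in $(1,15/13]$.
\medskip

{\bf About the proof of Theorem~\ref{thm}.}
At step $n$ we keep the numbers $A$ whose first $n$ terms are prime, and we weight each of them by the
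product of the logarithms of these primes. We show that the resulting measures change very little from
one step to the next. Hence they have a non-zero limit, which is carried by the wanted set.
Such products of densities are familiar from Kahane's work on random measures~\cite{Kahane}.

Suppose that the $n$th term has size $X$. The weight accumulated before step $n$ is at most
$\exp(O((\log\log X)^2))$. For $c>15/13$ this is too small for any noticeable mass to sit on the exceptional
set in the theorem of Guth and Maynard~\cite{GuthMaynard} on primes in almost all short intervals.
This gives item~3.

For items 1 and 2 we let the $n$th term run over an interval of length $X^{2/3}$.
On most such intervals all the earlier terms are constant except for the last $k$,
where $k$ does not depend on~$n$. Conditioning on the state of a construction a bounded number of steps back is a
device of Peres and Schlag~\cite{PeresSchlag}.
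It remains to see that the primality of the $n$th term does not correlate with that of the $k$ preceding ones.
If $y=A^{c^n}$, then
\[
\log\log A^{c^{n-i}}=\log\log y-i\log c .
\]
So, after integration over $\log c$, the preceding terms form a multiple correlation sequence in the variable $y$
for a translation flow. Such sequences are nearly orthogonal to functions of small Gowers norm.
This principle goes back to Bergelson's polynomial induction~\cite{Bergelson}, and
Frantzikinakis, Host and Kra~\cite{FHK} used it for ergodic averages along the primes.

The arithmetic input for items 1 and 2 is Ter\"av\"ainen's recent bound~\cite{Teravainen} for the Gowers norms
of the primes in short intervals. It builds on the qualitative theorem of
Matom\"aki, Shao, Tao and Ter\"av\"ainen~\cite{MSTT} and on the bounds for long intervals
in~\cite{Leng,MTW}. We need a quantitative bound for two reasons: the weights are unbounded, and the
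errors have to be summable over the steps.
\medskip

{\bf Organisation of the paper.}
Section~\ref{sec:tools} collects the estimates on primes and on correlation sequences,
and combines them in Lemma~\ref{lemma:box}.
In Section~\ref{sec:proof} we define the measures and bound their increments in Lemma~\ref{lemma:main}.
We then treat the exponents greater than $15/13$, pass to the limit and deduce Theorem~\ref{thm}.

\section{Needed definitions and estimates}\label{sec:tools}

{\bf Notation.}
The length of a real interval $Q$ is $|Q|$. Both $f\ll g$ and $f=O(g)$ mean that $|f|\leq Kg$ for a
constant $K$, which may depend on the quantities declared to be fixed.
As usual, $\Lambda$ is the von Mangoldt function and $\pi$ counts the primes. For real $y>0$ we put
\[
\rho(y)=\begin{cases}\log\floor{y}&\text{if $\floor{y}$ is prime,}\\ 0&\text{otherwise.}\end{cases}
\]

\subsection{Gowers norms and correlation sequences}

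For $f:\Z\to\R$ let $\Delta_hf(m)=f(m)f(m+h)$. If $I$ is a set of $H$ consecutive integers, the Gowers norm
of order $s$ of $f$ on $I$ is given by
\[
\|f\|_{U^s(I)}^{2^s}=
\frac{\sum_{m,h_1,\dots,h_s\in\Z}\Delta_{h_1}\cdots\Delta_{h_s}(f1_I)(m)}
{\sum_{m,h_1,\dots,h_s\in\Z}\Delta_{h_1}\cdots\Delta_{h_s}1_I(m)} .
\]
For fixed $s$ the denominator has the order of $H^{s+1}$.
The next lemma is a finite version of an estimate in~\cite{FHK}.
We prove it because we need it without an error term.

\begin{Lemma}\label{lemma:pet}
Fix $k\geq 0$. There is $s=s(k)$ with the following property.
Let $I$ be a set of $H$ consecutive integers and let $f:I\to\R$.
Let $\T=\R/\ell\Z$, where $\ell>0$, carry its invariant probability measure.
Let $F_0,\dots,F_k:\T\to[-1,1]$ be measurable and let $p_0,\dots,p_k$ be real polynomials of degree at most $2$. Then
\[
\frac1H\sum_{m\in I}f(m)\int_\T\prod_{i=0}^kF_i\big(t+p_i(m)\big)\,dt\ \ll\ \|f\|_{U^s(I)},
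\]
with a constant that depends only on $k$.
\end{Lemma}

\begin{proof}
Extend $f$ by zero. By a family we mean a finite set $\cP$ of real polynomials of degree at most $2$
without constant term. Put
\[
N(f,\cP)=\sup\Big|\frac1H\sum_mf(m)\int_\T\prod_{p\in\cP}F_p\big(t+p(m)\big)\,dt\Big|,
\]
where the supremum runs over all measurable $F_p:\T\to[-1,1]$.
Constant terms can be removed by translating the functions, and equal polynomials can be merged by
multiplying the functions. So it suffices to bound $N(f,\cP)$ for families with at most $k+1$ members.

{\em One reduction.}
Choose $p^*\in\cP$ and replace $t$ by $t-p^*(m)$, so that the factor $F_{p^*}$ no longer depends on $m$.
Apply the Cauchy--Schwarz inequality in $t$ to remove this factor, and expand the square. This gives
\begin{equation}\label{eq:reduction}
N(f,\cP)^2\leq\frac1H\sum_{|h|<H}N(\Delta_hf,\cP_h),
\end{equation}
where $\cP_h$ consists of the polynomials $(p-p^*)(m)$ and $(p-p^*)(m+h)$, for $p\in\cP\setminus\{p^*\}$,
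with their constant terms deleted.
Inequality~\eqref{eq:reduction} also holds for the empty family, with $\cP_h$ empty.

{\em The reductions terminate.}
Group the members of $\cP$ into classes according to their coefficient of $m^2$.
A reduction shifts all these coefficients by the same amount, so it creates no new class.
If $p$ is in the class of $p^*$, then $p-p^*$ is linear and it yields only one member of $\cP_h$.
Thus the class of $p^*$ loses one member, while every other class at most doubles.
Keep choosing $p^*$ in the same class until that class is exhausted.
If $\cP$ has $r$ classes and $j$ members, then after at most $j$ reductions there are at most $r-1$ classes and
at most $j2^j$ members. By induction on $r$, there is $s=s(k)$ such that $s-1$ reductions
lead to the empty family, whatever the values of $h$.

Iterating~\eqref{eq:reduction}, with the Cauchy--Schwarz inequality in the variables $h$ at each stage, we get
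\[
N(f,\cP)^{2^{s}}\ll\frac1{H^{s-1}}\sum_{h_1,\dots,h_{s-1}}
\Big(\frac1H\sum_m\Delta_{h_1}\cdots\Delta_{h_{s-1}}f(m)\Big)^2\ll\|f\|_{U^s(I)}^{2^s}.\qedhere
\]
\end{proof}

\subsection{Primes in short intervals}

For $w\geq 2$ let $P_w$ be the product of the primes up to $w$.
The Siegel model of the von Mangoldt function is
\[
\Lt(m)=\frac{P_w}{\varphi(P_w)}\,1_{\gcd(m,P_w)=1}\,\big(1-m^{\beta-1}\chi(m)\big).
\]
Here $\chi$ is the exceptional character of level $w$ and $\beta$ is its exceptional zero.
If there is no such character, the last factor is omitted.
All we use about them is that $\chi$ is a real non-principal character to a modulus $q\leq w$ and that $0<\beta<1$.
Notice that $\Lt\ll\log w$.

Ter\"av\"ainen's theorem concerns all intervals of length at least $X^{5/8+\epsilon}$.
We need only the length $X^{2/3}$, and only the following consequence, in which the saving is weakened to
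an arbitrary power of the logarithm.

\begin{Lemma}[Ter\"av\"ainen {\cite[Theorem 1.1]{Teravainen}}]\label{lemma:gowers}
Fix a positive integer $s$ and $D>0$. Let $X$ be a large integer and $H=\floor{X^{2/3}}$.
There is $w$ with $2\leq w\leq\exp(\sqrt{\log X})$ such that
\[
\|\Lambda-\Lt\|_{U^s((X,X+H]\cap\Z)}\ll(\log X)^{-D}.
\]
\end{Lemma}

Unlike the primes, the model is easy to control in very short intervals.

\begin{Lemma}\label{lemma:model}
Fix $\eta>0$ and $D>0$. Let $2\leq w\leq\exp(\sqrt{\log X})$ and let $I\subset[X,2X]$ be a set of $h$
consecutive integers, where $X^\eta\leq h\leq X^{1/2}$. Then
\[
\sum_{m\in I}\big(\Lt(m)-1\big)\ll h(\log X)^{-D}.
\]
\end{Lemma}

\begin{proof}
Let $q\leq w$ and $\gcd(a,q)=1$. The fundamental lemma of the sieve~\cite[Fundamental Lemma~6.3]{IK},
with level $X^{\eta/2}$, gives
\[
\frac{P_w}{\varphi(P_w)}\,\#\{m\in I: m\equiv a \bmod q,\ \gcd(m,P_w)=1\}
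=\frac h{\varphi(q)}\Big(1+O\big(e^{-\frac\eta2\sqrt{\log X}}\big)\Big)+O(X^{\eta/2}\log X).
\]
The case $q=1$ proves the lemma when there is no exceptional character.
Otherwise we also take for $q$ the modulus of $\chi$, multiply by $\chi(a)$ and sum over $a$.
The main terms cancel, and the errors add up to $O(h(\log X)^{-D})$.
The factor $m^{\beta-1}$ does not affect this bound, because it is at most $1$ and it varies by $O(X^{-1/2})$ on $I$.
\end{proof}

The last estimate is used only for item 3 of Theorem~\ref{thm}.

\begin{Lemma}[Guth and Maynard {\cite[Corollary 1.4]{GuthMaynard}}]\label{lemma:GM}
Fix $\eta$ with $2/15<\eta<2/3$ and let $h=\lceil X^\eta\rceil$.
For all but $O\big(X\exp(-(\log X)^{1/4})\big)$ integers $m\in[X,2X]$,
\[
\pi(m+h)-\pi(m)=\frac h{\log m}+O\big(h\exp(-(\log X)^{1/4})\big).
\]
\end{Lemma}

Bounding the contribution of the exceptional integers trivially, we obtain
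\begin{equation}\label{eq:GM}
\int_X^{2X}\Big|\frac1h\sum_{j=1}^h\big(\rho(y+j)-1\big)\Big|\,dy\ll X\exp\big(-(\log X)^{1/5}\big).
\end{equation}

\subsection{One large prime against several smaller ones}

Let $\Phi$ be either $\exp$ or $\exp\circ\exp$, and let $\Psi$ be its inverse, that is, $\log$ or $\log\log$.
In both cases, for $y\geq 3$,
\begin{equation}\label{eq:Psi}
\frac1{y\log y}\leq\Psi'(y)\leq\frac1y,\qquad \Psi''(y)\ll\frac{\Psi'(y)}y,\qquad \Psi'''(y)\ll\frac1{y^3}.
\end{equation}

\begin{Lemma}\label{lemma:box}
Fix $k\geq0$, $\epsilon\in(0,1/2]$, non-zero reals $a_1,\dots,a_k$ and reals $b_1,\dots,b_k$.
Let $X$ be a large integer, $H=\floor{X^{2/3}}$ and $C=[X+1,X+H+1)$.
Let $Q$ be an interval with $X^{-1/3}\leq|Q|\leq2X^{-1/3}$. Suppose that
\[
\Phi(a_it+b_iz)\leq X^{1-\epsilon}\qquad\text{for all } t\in Q,\ z\in\Psi(C),\ 1\leq i\leq k.
\]
Then
\[
\int_Q\bigg|\int_{\Psi(C)}\big(\rho(\Phi(z))-1\big)\prod_{i=1}^k\rho\big(\Phi(a_it+b_iz)\big)\,dz\bigg|\,dt
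\ \ll\ \frac{|Q|\,|\Psi(C)|}{(\log X)^2}.
\]
\end{Lemma}

\begin{proof}
Let $F(\zeta)=\rho(\Phi(\zeta))/\log X$ if $\Phi(\zeta)\leq X^{1-\epsilon}$, and $F(\zeta)=0$ otherwise.
Then $0\leq F\leq1$. Put
\[
G(t,z)=\prod_{i=1}^kF(a_it+b_iz),\qquad D=k+2.
\]
We have to show that
\begin{equation}\label{eq:goal}
\int_Q\bigg|\frac1{|\Psi(C)|}\int_{\Psi(C)}\big(\rho(\Phi(z))-1\big)G(t,z)\,dz\bigg|\,dt\ll|Q|(\log X)^{-D}.
\end{equation}
An error of size $O(|Q|X^{-\epsilon/4})$ will be called negligible.
\smallskip

{\em Small changes of $z$.}
The function $F$ is a step function. Except for the jump at the truncation point, its jumps occur at points
$\Psi(m)$ with $2\leq m\leq X^{1-\epsilon}$. By~\eqref{eq:Psi} these are at least $X^{\epsilon-1}/\log X$ apart.
As $|Q|X^{1-\epsilon}\geq1$, an interval of length $O(|Q|)$ contains $O(|Q|X^{1-\epsilon}\log X)$ jumps.
If $G(t,z)\neq G(t,z')$, then for some $i$ there is a jump between $a_it+b_iz$ and $a_it+b_iz'$.
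For a given jump this confines $t$ to an interval of length $O(|z-z'|)$. Therefore
\begin{equation}\label{eq:move}
\int_Q|G(t,z)-G(t,z')|\,dt\ll|Q|X^{-\epsilon/2}\log X\qquad\text{whenever } z-z'\ll X^{-1+\epsilon/2}.
\end{equation}

{\em Passing to a sum.}
Substitute $z=\Psi(y)$ in~\eqref{eq:goal}. By~\eqref{eq:Psi},
\[
\frac{dz}{|\Psi(C)|}=\big(1+O(X^{-1/3})\big)\frac{dy}H .
\]
By~\eqref{eq:move} we may replace $G(t,\Psi(y))$ by $G(t,\Psi(\floor y))$.
We may also replace $\rho$ by $\Lambda$, since the proper prime powers up to $2X$ have total weight
$O(X^{1/2}\log^2X)$. All these changes are negligible. So it suffices to bound
\begin{equation}\label{eq:sum}
\int_Q\Big|\frac1H\sum_{X<m\leq X+H}f(m)\,G(t,\Psi(m))\Big|\,dt
\end{equation}
by $O(|Q|(\log X)^{-D})$ for $f=\Lambda-1$.
Take $s=s(k)$ from Lemma~\ref{lemma:pet} and then $w$ from Lemma~\ref{lemma:gowers}.
We treat $f=\Lt-1$ and $f=\Lambda-\Lt$ separately. Both functions are $O(\log X)$ in the range of summation.
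\smallskip

{\em The model.}
Let $f=\Lt-1$. Split the range of $m$ into blocks of consecutive integers, each with between $X^{\epsilon/2}$
and $3X^{\epsilon/2}$ elements. On a block, $\Psi(m)$ varies by $O(X^{-1+\epsilon/2})$.
By~\eqref{eq:move}, at a negligible cost we may replace $G(t,\Psi(m))$ by its value at the first element of the block.
Lemma~\ref{lemma:model}, applied to each block, gives the wanted bound.
\smallskip

{\em The uniform part.}
Let $f=\Lambda-\Lt$, and let $P$ be the Taylor polynomial of degree $2$ of $\Psi$ at $X$.
By~\eqref{eq:Psi}, $\Psi(m)-P(m)\ll H^3/X^3\leq1/X$ in the range of summation.
So by~\eqref{eq:move} we may replace $\Psi(m)$ by $P(m)$ in~\eqref{eq:sum}. Put
\[
p_0=0,\qquad p_i(m)=\frac{b_i}{a_i}\big(P(m)-P(X)\big)\quad(1\leq i\leq k).
\]
There is a constant $K$ such that $|p_i(m)|\leq K|Q|$ in the range of summation.
Let $Q'$ be the half-open interval of length $\ell=(2K+2)|Q|$ with the same centre as $Q$,
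and identify it with $\T=\R/\ell\Z$. For $t\in Q'$ and $1\leq i\leq k$ define $F_i(t)=F(a_it+b_iP(X))$. Then
\[
G(t,P(m))=\prod_{i=1}^kF_i\big(t+p_i(m)\big)\qquad\text{for }t\in Q .
\]
Let $F_0(t)$ be the sign of $\sum_mf(m)G(t,P(m))$ for $t\in Q$, and let $F_0=0$ on $Q'\setminus Q$.
The quantity to be bounded equals
\[
\frac\ell H\sum_{X<m\leq X+H}f(m)\int_\T\prod_{i=0}^kF_i\big(t+p_i(m)\big)\,dt .
\]
By Lemmas~\ref{lemma:pet} and~\ref{lemma:gowers} it is $O(|Q|(\log X)^{-D})$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

We use a variable $x$ that determines $A$, and a variable $t$ that determines $c$ or $B$.

\begin{Definition}\label{def:Y}
Fix a compact interval $T$ with $0<|T|\leq1$. Let $U$ be a large real number and $J=[U,U+1]$.
For $(t,x)\in T\times J$ and $n\geq1$ put
\[
z_n=u_nt+v_nx,\qquad Y_n(t,x)=\Phi(z_n),\qquad X_n(t)=Y_n(t,U),
\]
in one of the following two settings.
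\begin{itemize}
\item[(I)] $T\subset(0,\infty)$, $\Phi=\exp\circ\exp$, $u_n=n$ and $v_n=1$.
Then $Y_n=A^{c^n}$ with $A=\Phi(x)$ and $c=e^t$.
\item[(II)] A number $c>1$ is fixed, $\Phi=\exp$, $u_n=1$ and $v_n=c^n$.
Then $Y_n=BA^{c^n}$ with $A=\Phi(x)$ and $B=e^t$.
\end{itemize}
\end{Definition}

From now on, constants may depend on $T$, and on $c$ in setting (II), but not on $U$ or~$n$.
Let $\lambda=\exp(\min T)$ in setting (I) and $\lambda=\sqrt c$ in setting (II), so that $\lambda>1$.
For large $U$ we have, on all of $T\times J$,
\begin{equation}\label{eq:growth}
\log Y_{n+1}\geq\lambda\log Y_n,\qquad \log Y_n\geq L_n:=U\lambda^{n-1},\qquad X_n\leq Y_n\leq X_n^3 .
\end{equation}
The earlier terms are determined by $t$ and the $n$th term:
\begin{equation}\label{eq:earlier}
z_{n-i}=a_it+b_iz_n\qquad(1\leq i<n),
\end{equation}
where $(a_i,b_i)=(-i,1)$ in setting (I) and $(a_i,b_i)=(1-c^{-i},c^{-i})$ in setting (II).
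These coefficients do not depend on $n$, and $b_i/a_i$ is bounded.

\begin{Definition}
The weights are $W_0=1$ and
\[
W_n(t,x)=\prod_{j=1}^n\rho\big(Y_j(t,x)\big).
\]
Starting from $X=1$ and iterating $X\mapsto X+\floor{X^{2/3}}$, we partition $[2,\infty)$ into the intervals
$C=[X+1,X+\floor{X^{2/3}}+1)$. We call $C$ the cell at $X$. Let
\[
E_n(t)=\sum_{C}\bigg|\int_{\{x\in J:\ Y_n(t,x)\in C\}}\big(W_n-W_{n-1}\big)(t,x)\,dx\bigg|,
\qquad
S(t)=\sum_{n\geq1}E_n(t)\log X_n(t),
\]
where the first sum runs over all cells.
\end{Definition}

Thus $W_n(t,x)>0$ exactly when the first $n$ terms $\floor{Y_j(t,x)}$ are prime.
At any point of $T\times J$ where $Y_n\leq y$, the inequalities~\eqref{eq:growth} give
\begin{equation}\label{eq:trivial}
n\ll\log\log y,\qquad \max_{j\leq n}W_j\leq(\log y)^n\leq\exp\big(O((\log\log y)^2)\big).
\end{equation}

\begin{Lemma}[main lemma]\label{lemma:main}
In both settings, for all large $U$,
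\[
\int_TS(t)\,dt\ll\frac1U .
\]
\end{Lemma}

\begin{proof}
Fix $k$ with $\lambda^{k+1}\geq10$. Write $n'=\max(0,n-k-1)$ and $Z_j=\iint_{T\times J}W_j$.
We first prove that for every $n\geq1$,
\begin{equation}\label{eq:step}
\int_TE_n(t)\log X_n(t)\,dt\ll\frac{1+Z_{n'}}{L_n}.
\end{equation}

{\em Boxes.}
Use the coordinates $(t,z)$ with $z=z_n$, so that $dx=dz/v_n$ for fixed $t$.
The rectangle $T\times J$ becomes a parallelogram $R$.
Let $V(t,z)$ be equal to $W_{n'}$ on $R$ and to $0$ outside $R$. By~\eqref{eq:earlier},
\[
E_n(t)=\frac1{v_n}\sum_C\bigg|\int_{\Psi(C)}V(t,z)\,\big(\rho(\Phi(z))-1\big)
\prod_{i=1}^{n-1-n'}\rho\big(\Phi(a_it+b_iz)\big)\,dz\bigg| .
\]
The product has at most $k$ factors. If the cell $C$ at $X$ contributes to $E_n(t)$, then
\begin{equation}\label{eq:size}
L_n\leq\log X_n(t)\leq\log(2X).
\end{equation}
In particular $X$ is large. For each cell that contributes for some $t$, divide $T$ into equal intervals $Q$ with
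$X^{-1/3}\leq|Q|\leq2X^{-1/3}$. We say that the box $Q\times\Psi(C)$ is regular if $V$ is constant on it.
We bound the left side of~\eqref{eq:step} box by box.
\smallskip

{\em Regular boxes.}
A regular box on which $V=0$ contributes nothing. Any other regular box lies in $R$.
On it, by~\eqref{eq:growth}, all the earlier terms are at most $(2X)^{1/\lambda}\leq X^{1-\epsilon}$,
where $\epsilon=(1-1/\lambda)/2$. So Lemma~\ref{lemma:box} applies.
Together with~\eqref{eq:size} it shows that the box contributes
\[
\ll\frac{\log(2X)}{(\log X)^2}\cdot\frac1{v_n}\iint_{Q\times\Psi(C)}V
\ \ll\ \frac1{L_nv_n}\iint_{Q\times\Psi(C)}V .
\]
Since $\iint V\,dt\,dz=v_nZ_{n'}$, the regular boxes contribute $O(Z_{n'}/L_n)$ in total.
\smallskip

{\em Irregular boxes.}
Fix the cell $C$ at $X$. At the points of $R$ with $z\in\Psi(C)$ we have $Y_j\leq(2X)^{1/10}$ for
$1\leq j\leq n'$, by the choice of $k$. Hence an irregular box meets one of the two lines
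\[
z-u_nt=v_nU,\qquad z-u_nt=v_n(U+1),
\]
or one of the lines
\[
a_{n-j}t+b_{n-j}z=\Psi(m),\qquad 1\leq j\leq n',\quad m\in\Z,\quad 2\leq m\leq(2X)^{1/10}.
\]
Indeed, a box that avoids the first two lines lies inside or outside $R$. If it lies inside and avoids
the other lines, then each $\floor{Y_j}$ with $j\leq n'$ is constant on it.

Recall that $u_n\geq1$, that $b_i/a_i$ is bounded and that $|\Psi(C)|\leq X^{-1/3}$.
So each of these lines meets $O(1)$ of the boxes belonging to $C$. The irregular ones therefore have total area
$O(nX^{-7/30}|\Psi(C)|)$. By~\eqref{eq:trivial} and~\eqref{eq:size} they contribute
\[
\ll X^{-1/5}\,\frac{|\Psi(C)|}{v_n}\ll e^{-L_n/5}\,\frac{|\Psi(C)|}{v_n}.
\]
The projection of $R$ on the $z$-axis has length at most $u_n+v_n$, so the numbers $|\Psi(C)|/v_n$
of the contributing cells add up to $O(n)$.
Thus all the irregular boxes contribute $O(ne^{-L_n/5})$, which is $O(1/L_n)$. This proves~\eqref{eq:step}.
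\smallskip

{\em Adding the steps.}
We have $Z_0\leq1$ and $|Z_n-Z_{n-1}|\leq\int_TE_n$. Also $\log X_n\geq1$ and $\sum_n1/L_n\ll1/U$.
If $Z_j\leq2$ for all $j<n$, then~\eqref{eq:step} gives $Z_n\leq1+O(1/U)$, which is at most $2$ when $U$ is large.
By induction $Z_n\leq2$ for every $n$. Now the lemma follows by summing~\eqref{eq:step} over $n$.
\end{proof}

\subsection{Exponents greater than $15/13$}

For these exponents no average over $t$ is needed.

\begin{Lemma}\label{lemma:every}
In setting {\rm(II)} with $c>15/13$, for all large $U$ and every $t\in T$, we have $S(t)\ll1/U$.
\end{Lemma}

\begin{proof}
Let $\kappa=\max(1/c,1/3)$. Since $\kappa<13/15$, we can fix $\eta$ with $2/15<\eta<1-\kappa$.
Given $t$ and $n$, take $y=Y_n(t,x)$ as the variable of integration. Then
\[
E_n(t)=\int g(y)\big(\rho(y)-1\big)\,dy,
\]
where $g(y)=\pm W_{n-1}/(v_ny)$ on $Y_n(t,J)$, with a sign that is constant on each cell, and $g=0$ elsewhere.

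For a power of two $X$, let $g_X=g\,1_{[X,2X)}$. By~\eqref{eq:trivial} there is
$\Omega=\exp(O((\log\log X)^2))$ such that $|g_X|\leq\Omega/X$, and such that $n\leq\Omega$ unless $g_X=0$.
When $Y_n\leq2X$ all the earlier terms are $O(X^{1/c})$, and $[X,2X)$ meets $O(X^{1/3})$ cells.
So $g_X$ has $O(nX^\kappa)$ jumps, and it is monotone between them.
Its total variation is therefore $O(\Omega^2X^{\kappa-1})$.

Let $h=\lceil X^\eta\rceil$. For $1\leq j\leq h$ we get
$\int|g_X(y+j)-g_X(y)|\,dy\ll\Omega^2X^{\eta+\kappa-1}$, and so
\[
\int g_X(y)\big(\rho(y)-1\big)\,dy=\int g_X(y)\big(\rho(y+j)-1\big)\,dy+O\big(\Omega^2X^{\eta+\kappa-1}\log X\big).
\]
Average over $j$ and apply~\eqref{eq:GM}. The left side is then
\[
\ll\Omega\exp\big(-(\log X)^{1/5}\big)+\Omega^2X^{\eta+\kappa-1}\log X\ll(\log X)^{-3}.
\]
Summing over the powers of two $X\geq X_n(t)/2$ gives $E_n(t)\ll(\log X_n(t))^{-2}$.
Hence $S(t)\ll\sum_n1/L_n\ll1/U$.
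\end{proof}

\subsection{The limit measure}

\begin{Lemma}\label{lemma:limit}
In either setting, let $U$ be large and let $t\in T$ satisfy $S(t)\leq1/2$. Then the set of $x\in J$ such that
$\floor{Y_n(t,x)}$ is prime for every $n\geq1$ has Hausdorff dimension~$1$.
\end{Lemma}

\begin{proof}
We omit $t$ from the notation. Let $\mu_n$ be the measure $W_n\,dx$ on $J$.
Since $\mu_0(J)=1$ and $\sum_nE_n\leq1/2$, all these measures have mass between $1/2$ and $3/2$.
Let $\mu$ be the weak limit of a subsequence. Then $\mu(J)\geq1/2$.
\smallskip

{\em Dyadic intervals.}
Let $\cD_r$ be the partition of $J$ into $2^r$ equal intervals.
For each cell $C$ the set $\{x\in J:Y_n(x)\in C\}$ is an interval of length $O(X_n^{-1/3})$.
At most $2^r$ of these intervals fail to lie in a single member of $\cD_r$.
By~\eqref{eq:growth} and~\eqref{eq:trivial}, $W_n$ and $W_{n-1}$ are $O(X_n^{1/30})$.
So there are numbers $e_n=E_n+O(X_n^{-1/20})$ such that
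\begin{equation}\label{eq:dyadic}
\sum_{I\in\cD_r}|\mu_n(I)-\mu_{n-1}(I)|\leq e_n\qquad\text{whenever }2^r\leq X_n^{1/4}.
\end{equation}
They satisfy $\sum_ne_n\log X_n<\infty$.

Let $m(r)$ be the number of indices $n\geq1$ with $X_n^{1/4}<2^r$, and put $\tau_r=\sum_{n>m(r)}e_n$.
Each $e_n$ occurs in $O(\log X_n)$ of these sums, so $\sum_r\tau_r<\infty$. By~\eqref{eq:dyadic},
\begin{equation}\label{eq:tail}
\sum_{I\in\cD_r}|\mu_n(I)-\mu_{m(r)}(I)|\leq\tau_r\qquad\text{for all }n\geq m(r).
\end{equation}
Moreover, for large $r$ we have $Y_{m(r)}\leq2^{12r}$, and~\eqref{eq:trivial} gives
\begin{equation}\label{eq:density}
\mu_{m(r)}(I)\leq2^{-r}\exp\big(O(\log^2r)\big)\qquad\text{for all }I\in\cD_r .
\end{equation}

{\em All the terms are prime.}
Every point of $J$ has a relatively open neighbourhood covered by two members of $\cD_r$.
Letting $r\to\infty$ in~\eqref{eq:tail} and~\eqref{eq:density}, we see that $\mu$ has no atoms.
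In particular~\eqref{eq:tail} holds with $\mu$ in place of $\mu_n$.

For each $j$ the set $\{x\in J:W_j(x)=0\}$ is a finite union of intervals.
Its interior is null for $\mu_n$ when $n\geq j$, hence for $\mu$. Its endpoints are also null for $\mu$.
Thus, for $\mu$-almost every $x$, all the numbers $\floor{Y_j(x)}$ are prime.
\smallskip

{\em Dimension.}
By~\eqref{eq:tail}, the intervals $I\in\cD_r$ with $\mu(I)>2\mu_{m(r)}(I)$ have total $\mu$-measure at most $2\tau_r$.
Let $I_r(x)$ be the member of $\cD_r$ that contains $x$. The Borel--Cantelli lemma and~\eqref{eq:density}
show that, for $\mu$-almost every $x$,
\[
\liminf_{r\to\infty}\frac{\log\mu(I_r(x))}{\log|I_r(x)|}\geq1 .
\]
By Billingsley's lemma~\cite[Lemma~1.4.1]{BishopPeres}, every Borel set of positive $\mu$-measure has
Hausdorff dimension $1$.
\end{proof}

\subsection{The exceptional parameters}

The map $x\mapsto A=\Phi(x)$ is bi-Lipschitz on $J$, so it preserves Hausdorff dimension.
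By Lemma~\ref{lemma:limit}, if $S(t)\leq1/2$ for some large $U$, then the set $\cM(e^t,1)$ in setting (I),
or the set $\cM(c,e^t)$ in setting (II), has dimension $1$.

By Lemma~\ref{lemma:main} and Markov's inequality, the set of $t\in T$ with $S(t)>1/2$ has measure $O(1/U)$.
The parameters for which the dimension is not $1$ belong to this set for every large $U$, so they form a null set.
Countably many intervals $T$ cover $(0,\infty)$ in setting (I) and $\R$ in setting (II),
and the map $t\mapsto e^t$ preserves null sets. This proves items 1 and 2 of Theorem~\ref{thm}.

Finally, let $c>15/13$ and $B>0$. In setting (II) choose $T$ containing $\log B$.
By Lemma~\ref{lemma:every}, $S(\log B)\leq1/2$ when $U$ is large. This proves item 3. \qed

\end{document}
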